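\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Bounded polynomial vector fields]
{Singularities and index of bounded polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A vector field is bounded if each of its positive semi--orbits is
bounded. We prove that every bounded polynomial vector field in
$\R^n$ has a singularity, and that the sum of the indices is $(-1)^n$
whenever the singularities are finite in number. Cima and Llibre
obtained this formula for generic bounded polynomial vector fields.
For smooth vector fields both assertions fail when $n\ge 3$. We derive
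them from a Poincar\'e--Hopf theorem on noncompact Nash manifolds: if
the total index differs from $(-1)^n\chi(M)$, then some
non--oscillating solution leaves every compact set in forward time. It
also follows that a polynomial or rational population model has a
positive equilibrium as soon as its positive solutions are bounded and
weakly persistent.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

Consider a polynomial differential system
\begin{equation}\label{e1}
\dot x=X(x),\qquad x\in\R^n.
\end{equation}
The system, or the vector field $X$, is called {\it bounded} if each
of its positive semi--orbits is bounded. The bound may depend on the
orbit in an arbitrary way. Boundedness is a natural requirement on a
model from ecology, chemistry or mechanics, and one would like to know
what it implies about the singularities.

\smallskip

In 1970 Dickson and Perko \cite{DP} studied the bounded quadratic
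systems in the plane. In 1990 Cima and Llibre \cite{CL} proved that
for a generic bounded polynomial vector field in $\R^n$ with isolated
singularities
\begin{equation}\label{e2}
\sum_{X(p)=0}\ind_p(X)=(-1)^n.
\end{equation}
Cima, Ma\~nosas and Villadelprat \cite{CMV99} established \eqref{e2}
for planar bounded $C^1$ vector fields with finitely many
singularities, and in any dimension under a more restrictive condition
which they called strong boundedness. For related formulas on
noncompact manifolds and on regions of attraction, see \cite{CMV98}.

\smallskip

In dimension three or more, boundedness alone gives no such
information on a smooth vector field. Jones and Yorke \cite{JY}
constructed a flow in $\R^3$ with bounded orbits and without
singularities. Kuperberg and Reed \cite{KR}, answering a problem of
Ulam, gave a $C^\infty$ example in which even the diameters of the
orbits are uniformly bounded. Bounded $C^\infty$ vector fields
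violating \eqref{e2} exist for all $n\ge3$ \cite{CMV99}. To our
knowledge it has remained open for $n\ge 3$ whether the genericity
assumption can be removed from the theorem of Cima and Llibre, and
even whether a bounded polynomial vector field must vanish somewhere.

\smallskip

We answer both questions.

\begin{theorem}\label{t1}
Assume that the polynomial system \eqref{e1} is bounded, or more
generally that each of its solutions has a nonempty $\omega$--limit
set in $\R^n$. Then we have the following.
\begin{itemize}
\item[$(a)$] System \eqref{e1} has at least one singularity.

\smallskip

\item[$(b)$] If it has finitely many singularities, then the sum of
their indices is $(-1)^n$.
\end{itemize}
\end{theorem}

There is no restriction on the dimension, on the degree, or on the
singularities at infinity of the Poincar\'e compactification. The
theorem cannot be proved by looking for large trapping regions,
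because a bounded polynomial system need not have any. An example is
given in the appendix.

\smallskip

Theorem \ref{t1} comes from an existence theorem for solutions going
to infinity, which holds on a large class of phase spaces. By a {\it
Nash manifold} we mean a connected semialgebraic $C^\infty$
submanifold $M$ of some $\R^N$, without boundary. A function or a
tangent vector field on $M$ is {\it Nash} if it is $C^\infty$ and its
graph is semialgebraic. For instance, a connected open semialgebraic
subset of $\R^n$ is a Nash manifold, and a rational vector field
without poles on it is Nash.

\smallskip

Let $x:[0,T)\to M$, with $T\le\infty$, be a solution which cannot be
continued further in $M$. We call it {\it escaping} if for every
compact set $S\subset M$ we have $x(t)\notin S$ for all $t$ close to
$T$. We call it {\it non--oscillating} if for every semialgebraic set
$S\subset M$ either $x(t)\in S$ for all $t$ close to $T$, or
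$x(t)\notin S$ for all $t$ close to $T$. If the set of singularities
of $X$ is compact, $\ind(X)$ denotes the total index of $X$. It is the
sum of the indices when the singularities are isolated, and it is zero
when there are none.

\begin{theorem}\label{t2}
Let $M$ be an $n$--dimensional Nash manifold with Euler characteristic
$\chi(M)$, and let $X$ be a Nash vector field on $M$ whose set of
singularities is compact, possibly empty.
\begin{itemize}
\item[$(a)$] If $\ind(X)\ne(-1)^n\chi(M)$, then $X$ has a
non--oscillating escaping solution.

\smallskip

\item[$(b)$] If $\ind(X)\ne\chi(M)$, then $-X$ has a non--oscillating
escaping solution.
\end{itemize}
\end{theorem}

In particular, a polynomial vector field in $\R^n$ without
singularities has a solution tending to infinity in forward time, and
a solution tending to infinity in backward time. So the examples of
\cite{JY,KR} have no polynomial counterpart in any dimension. When $n$
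is odd, at least one of the two statements applies to every polynomial
vector field in $\R^n$ with finitely many singularities.

\smallskip

For $n=3$ the existence of an orbit escaping in one of the two time
directions can be deduced, by an inversion, from Brunella's theorem
\cite{Br} that an isolated singularity of an analytic vector field in
$\R^3$ is the limit of a nontrivial orbit. For Theorem \ref{t1} it is
essential to know the direction of time. In higher dimension, solutions
tending to a point or to infinity are classically obtained from a
nondegenerate quasi--homogeneous truncation, see Kozlov and Furta
\cite{KF}. Theorem \ref{t2} requires no such truncation.

\smallskip

Our last result concerns invariant regions. It is well known that a
dissipative and uniformly persistent population model has an
equilibrium at which all the species are present, see \cite{BFW} and
\cite[Chapter 13]{HS}. For polynomial and rational models, both
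uniformity assumptions turn out to be unnecessary.

\begin{theorem}\label{t3}
The following criteria for the existence of equilibria are valid.
\begin{itemize}
\item[$(a)$] Let $\Omega$ be a nonempty intersection of the open
positive orthant of $\R^n$ with an affine subspace of dimension $d$,
and let $X$ be a Nash vector field on $\Omega$. Assume that every
solution $x:[0,T)\to\Omega$ which cannot be continued further in
$\Omega$ satisfies
\begin{equation}\label{e3}
\limsup_{t\to T}x_i(t)>0,\qquad \liminf_{t\to T}x_i(t)<\infty,
\qquad i=1,\ldots,n.
\end{equation}
Then $X$ has a singularity in $\Omega$. If there are finitely many,
the sum of their indices is $(-1)^d$.

\smallskip

\item[$(b)$] Let $U\subset\R^n$ be a connected open semialgebraic set
with $\chi(U)\ne0$ which is positively invariant under the polynomial
system \eqref{e1}. If every positive semi--orbit in $U$ is bounded,
then the closure of $U$ contains a singularity.
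\end{itemize}
\end{theorem}

With $d=n$, statement $(a)$ applies to Kolmogorov systems
$\dot x_i=x_if_i(x)$ whose growth rates are rational and have no poles
in the open orthant. With general $d$ it applies to each positive
stoichiometric class of a mass action system.

\smallskip

The proof of Theorem \ref{t2} starts from the classical comparison of
$X$ with a radial vector field on a large sphere. We replace the
radial field by vectors $v$ which satisfy
\[
d(\log|a|)(v)=\log|a|+O(1)
\]
simultaneously for all functions $a$ in a given finite family. Such
vectors are provided by resolution of singularities, applied to the
functions and not to $X$. The assumption on the index forces $X$ to
point along one of them at points arbitrarily far away. When the
family grows, these points define a solution in an abstract ordered
differential field. The work of Aschenbrenner, van den Dries and van
der Hoeven on $H$--fields \cite{ADH,ADH2,Ho} then converts it into a
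real solution. This last step is the only deep ingredient besides
resolution, and we use their theorems without reproving them.

\smallskip

Section \ref{s2} collects the tools from real algebraic geometry and
from differential algebra. The three theorems are proved in Section
\ref{s3}, beginning with Theorem \ref{t2}. The appendix contains the
example announced above.

\section{Basic preliminaries}\label{s2}

We begin with three facts from real algebraic geometry. For the first
two see \cite[Section 2.7 and Theorem 8.4.4]{BCR}, and for the third
see \cite{Hi}.

\begin{itemize}
\item[(R1)] (Mostowski) Every Nash manifold is Nash diffeomorphic to
one which is a closed subset of some $\R^N$.

\smallskip

\item[(R2)] (Artin--Mazur) Given finitely many Nash functions on an
$n$--dimensional Nash manifold $M$, there is a Nash diffeomorphism of
$M$ onto an open subset of an irreducible nonsingular real algebraic
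set $V$ of dimension $n$ which turns these functions into restrictions
of polynomials.

\smallskip

\item[(R3)] (Hironaka) Given finitely many nonzero rational functions
on such a $V$, there is a smooth projective variety $W$ over $\R$,
birational to $V$, on which their zeros and poles together form a
divisor with simple normal crossings. Hence each point of the compact
manifold $W(\R)$ has local analytic coordinates $y_1,\ldots,y_n$ in
which every one of these functions has the form
$u(y)\,y_1^{k_1}\cdots y_n^{k_n}$, with $k_i\in\mathbb Z$ and with $u$
analytic and nowhere zero.
\end{itemize}

\smallskip

The hypotheses and the conclusions of Theorem \ref{t2} are invariant
under Nash diffeomorphisms. So by (R1) we may take $M$ closed in
$\R^N$. We denote the coordinate functions on $M$ by $x_1,\ldots,x_N$,
and put
\[
w=1+x_1^2+\cdots+x_N^2,\qquad M_r=\{p\in M;\ w(p)\le r\}.
\]
The function $w$ is proper on $M$, and it has finitely many critical
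values because it is semialgebraic. Thus for large $r$ the set $M_r$
is a compact manifold with boundary and a deformation retract of $M$.

\smallskip

Suppose that the singularities of $X$ lie in the interior of such an
$M_r$. By definition, $\ind(X)$ is the sum of the indices of any vector
field on $M_r$ which has isolated singularities and agrees with $X$ on
$\partial M_r$. This number is independent of $r$. It depends only on
the homotopy class of $X$ among the nowhere vanishing sections of $TM$
over $\partial M_r$. The Poincar\'e--Hopf theorem \cite{Mi} gives
\begin{equation}\label{e4}
\ind(-\nabla w)=(-1)^n\ind(\nabla w)=(-1)^n\chi(M),
\end{equation}
where the gradient is taken in the metric induced on $M$.

\smallskip

Next we recall some differential algebra from \cite{ADH}. Let $K$ be
an ordered field with a derivation $f\mapsto f'$ and with a convex
subring $\OO$. Then $\OO$ is a valuation ring, and its maximal ideal
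$\mm$ consists of $0$ and of the inverses of the elements of
$K\setminus\OO$. The field $K$ is a {\it pre--$H$--field} if
\begin{itemize}
\item[(H1)] $f'>0$ whenever $f>0$ and $f\notin\OO$;

\smallskip

\item[(H2)] $f'\in(g'/g)\,\mm$ whenever $f\in\OO$ and
$g\in\mm\setminus\{0\}$.
\end{itemize}
Note that $g'\ne0$ in (H2), by (H1) applied to $1/|g|$. Both
conditions persist when the derivation is multiplied by a positive
element of $K$. An {\it $H$--field} is a pre--$H$--field in which
$\OO$ is the convex hull of the field of constants
$C_K=\{f\in K;\ f'=0\}$ and $\OO=C_K+\mm$.

\smallskip

The derivation is {\it small} if $f'\in\mm$ for all $f\in\mm$. A
pre--$H$--field containing an element $t\notin\OO$ with $t'=1$ has
small derivation, as one sees by taking $g=1/t$ in (H2).

\smallskip

A {\it Hardy field} is a field of germs at $+\infty$ of real $C^1$
functions which is closed under differentiation. Each of its elements
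is eventually positive, eventually negative or eventually zero, and
this defines its order. A Hardy field containing $\R$ is an
$H$--field with small derivation, $\OO$ being the ring of bounded
germs.

\smallskip

An $H$--field is {\it $H$--closed} if it is Liouville closed,
$\omega$--free and newtonian in the sense of \cite{ADH}. Its field of
constants is then real closed. We will not need these definitions, but
only the following theorems. Formulas are first order formulas in the
language of ordered valued differential fields.

\begin{itemize}
\item[(D1)] Every pre--$H$--field embeds, as an ordered valued
differential field, in an $H$--closed field
\cite[Sections 10.5 and 14.5]{ADH}.

\smallskip

\item[(D2)] All $H$--closed fields with small derivation satisfy the
same sentences \cite[Section 16.6]{ADH}.

\smallskip

\item[(D3)] If $L$ is $H$--closed, every subset of $C_L^m$ definable in
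$L$ is semialgebraic over $C_L$ \cite[Section 16.6]{ADH}.

\smallskip

\item[(D4)] There is an $H$--closed field $L_0$ with small derivation
whose constants are the real algebraic numbers. One can take the
Newton--Liouville closure of $\mathbb Q(t,\log t,\log\log t,\ldots)$,
see \cite[Section 14.5]{ADH}.

\smallskip

\item[(D5)] There is an $H$--closed Hardy field $\mathcal H$
containing $\R$. Such a field was constructed from transseries in
\cite{Ho}, and by \cite{ADH2} every maximal Hardy field is one.
\end{itemize}

\smallskip

Since our vector fields have arbitrary real coefficients, we need (D2)
with real parameters. This is a routine consequence of the above
facts.

\begin{proposition}\label{p1}
Let $L$ be an $H$--closed field with small derivation and with
$\R\subset C_L$. Let $\varphi(z_1,\ldots,z_m)$ be a formula and let
$c\in\R^m$. Then $\varphi(c)$ holds in $L$ if and only if it holds in
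$\mathcal H$.
\end{proposition}

\begin{proof}
By (D3) and (D4), the tuples of constants satisfying $\varphi$ in
$L_0$ form a semialgebraic set over the real algebraic numbers. Every
real algebraic number is definable without parameters in a real closed
field. So, by Tarski's theorem, this set is described by a Boolean
combination $\psi$ of polynomial inequalities with integer
coefficients. The assertion that $\varphi$ and $\psi$ agree on all
tuples of constants is a sentence. It holds in $L_0$, and hence in $L$
and in $\mathcal H$ by (D2). Finally, both fields induce the usual
order on $\R$, so $\psi(c)$ has the same truth value in both.
\end{proof}

\section{Proof of the main results}\label{s3}

\subsection{Proof of Theorem \ref{t2}}

We take $M$ closed in $\R^N$ and keep the notation of Section
\ref{s2}. Let $\mathcal N$ be the ring of Nash functions on $M$. The
vector field $X$ acts on $\mathcal N$ as the derivation $Xa=da(X)$.
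Let $I$ be the collection of all finite subsets of $\mathcal N$ which
contain $x_1,\ldots,x_N$ and $w$.

\smallskip

For $A\in I$, $B\ge1$ and $p\in M$, let $\Phi_{A,B}(p)$ be the set of
all $v\in T_pM$ such that
\begin{equation}\label{e5}
\bigl|\,d_pa(v)-a(p)\log|a(p)|\,\bigr|\le B\,|a(p)|
\qquad\mbox{for all } a\in A.
\end{equation}
Here and below $0\log 0=0$, so that $s\log|s|$ is continuous on $\R$.
The sets $\Phi_{A,B}(p)$ are convex, and their union over $p\in M$ is
closed in $TM$. As $A$ contains the coordinate functions, they are
uniformly bounded while $p$ stays in a compact set. Therefore each of
them is compact, and we have the following property.
\begin{itemize}
\item[$(*)$] If $p_k\to p$ in $M$ and $v_k\in\Phi_{A,B}(p_k)$, then a
subsequence of $(v_k)$ converges to an element of $\Phi_{A,B}(p)$.
\end{itemize}

\smallskip

The number of inequalities in \eqref{e5} may be much larger than the
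dimension of $M$. Nevertheless they can be solved everywhere with a
single constant $B$.

\begin{lemma}\label{l1}
For each $A\in I$ there is a constant $B_A\ge1$ such that
$\Phi_{A,B_A}(p)$ is nonempty for every $p\in M$.
\end{lemma}

\begin{proof}
The zero function imposes no condition in \eqref{e5}, so we disregard
it. Apply (R2) and (R3) to the remaining functions of $A$. The
birational map between $V$ and $W$ is an isomorphism outside proper
algebraic subsets, and a proper algebraic subset of $V$ has dimension
less than $n$. Hence there is an open dense subset $M^\circ$ of $M$ on
which none of the functions vanishes, and which is identified by an
analytic diffeomorphism with an open subset of $W(\R)$.

Since $W(\R)$ is compact, it is covered by finitely many charts as in
(R3). Taking each chart relatively compact in a larger one, we can
assume that on each of them the coordinates $y_i$, the factors $u$,
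their reciprocals and their first derivatives are all bounded.

Let $p\in M^\circ$. Choose one of these charts containing $p$, and
define at $p$
\[
v=\sum_{i=1}^n y_i\log|y_i|\,\frac{\partial}{\partial y_i}.
\]
Let $a=u\,y_1^{k_1}\cdots y_n^{k_n}$ be one of the functions. Since
$a$ is analytic and nonzero at $p$, we have $k_i=0$ for every $i$ with
$y_i(p)=0$. So at the point $p$
\[
\frac{da(v)}{a}
=\sum_{k_i\ne0}k_i\log|y_i|+\frac{du(v)}{u}
=\log|a|-\log|u|+\frac{du(v)}{u}.
\]
The last two terms are bounded on the chart, because $y_i\log|y_i|$ is
bounded there. There are finitely many charts and finitely many
functions. Thus a single constant $B_A\ge1$ makes $\Phi_{A,B_A}(p)$
nonempty for all $p\in M^\circ$. By $(*)$ and the density of
$M^\circ$, the same is true for all $p\in M$.
\end{proof}

From now on we write $\Phi_A=\Phi_{A,B_A}$. The next lemma is the only
place where the index is used.

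\begin{lemma}\label{l2}
Assume that $\ind(X)\ne(-1)^n\chi(M)$, and let $A\in I$. For every
sufficiently large $r$ there are a point $p\in M$ with $w(p)=r$ and a
number $\tau>0$ such that $\tau X(p)\in\Phi_A(p)$.
\end{lemma}

\begin{proof}
If $M$ were compact, we would have $\ind(X)=\chi(M)=(-1)^n\chi(M)$. So
$M$ is not compact. Take $r$ larger than $e^{B_A}$, than the critical
values of $w$, and than the values of $w$ at the singularities of $X$.
Inequality \eqref{e5} with $a=w$ gives
\begin{equation}\label{e6}
\langle\nabla w(p),v\rangle\ge r(\log r-B_A)>0
\qquad\mbox{for } p\in\partial M_r,\ v\in\Phi_A(p).
\end{equation}

Suppose that the conclusion fails for this $r$, and let
$p\in\partial M_r$. We claim that the convex hull of
$\Phi_A(p)\cup\{-X(p)\}$ does not contain $0$. Otherwise
$(1-s)v=sX(p)$ for some $v\in\Phi_A(p)$ and $s\in[0,1]$. Here $s\ne0$
by \eqref{e6}, and $s\ne1$ because $X(p)\ne0$. Then $\tau=s/(1-s)$
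would satisfy the conclusion, which proves the claim.

This convex hull is compact, so it can be strictly separated from $0$.
That is, there is a vector $\xi\in\R^N$ with
\begin{equation}\label{e7}
\langle\xi,X(p)\rangle<0,\qquad
\langle\xi,v\rangle>0\quad\mbox{for all } v\in\Phi_A(p).
\end{equation}
By $(*)$ and the continuity of $X$, the same $\xi$ satisfies
\eqref{e7} at all points near $p$. Conditions \eqref{e7} are convex in
$\xi$, and they are not affected by projecting $\xi$ orthogonally to
$T_pM$. Using a partition of unity we therefore obtain a continuous
section $\xi$ of $TM$ over $\partial M_r$ which satisfies \eqref{e7}
at every point.

For $s\in[0,1]$ the vector $(1-s)X-s\xi$ never vanishes on
$\partial M_r$, because its inner product with $\xi$ is negative. The
vector $(1-s)\xi+s\nabla w$ does not vanish either. Indeed,
$\Phi_A(p)$ contains some $v$ by Lemma \ref{l1}, and the inner product
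with $v$ is positive by \eqref{e6} and \eqref{e7}. Hence $X$, $-\xi$
and $-\nabla w$ are homotopic as nowhere vanishing sections over
$\partial M_r$. Now \eqref{e4} gives $\ind(X)=(-1)^n\chi(M)$, a
contradiction.
\end{proof}

\noindent{\it Statement $(a)$}. We first construct a solution in a
pre--$H$--field, and then transfer it to the Hardy field $\mathcal H$.

\smallskip

Let $\exp_m$ denote the $m$--th iterate of the exponential function,
and let $|A|$ be the number of elements of $A$. By Lemma \ref{l2}, for
each $A\in I$ we can choose $p_A\in M$ and $\tau_A>0$ with
\begin{equation}\label{e8}
\tau_AX(p_A)\in\Phi_A(p_A),\qquad w(p_A)>\exp_{|A|}(B_A).
\end{equation}
The sets $\{A\in I;\ a\in A\}$, for $a\in\mathcal N$, have the finite
intersection property. Let $\mathcal U$ be an ultrafilter on $I$
containing all of them. Since $\mathcal N$ is infinite, for each fixed
$m$ we have $|A|\ge m$ for $\mathcal U$--almost all $A$.

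\smallskip

Let $\R^*=\R^I/\mathcal U$ be the ultrapower of $\R$. It is an ordered
field containing $\R$, on which $\exp$ and $\log$ act componentwise.
Denote by $B$ and $\tau$ the classes of $(B_A)$ and $(\tau_A)$, so that
$B\ge1$ and $\tau>0$. For $a\in\mathcal N$ let $\widehat a\in\R^*$ be
the class of $(a(p_A))$. The map $a\mapsto\widehat a$ is a
homomorphism of $\R$--algebras. Every $a$ belongs to almost all $A$,
so \eqref{e5} and \eqref{e8} yield
\begin{equation}\label{e9}
\bigl|\,\tau\,\widehat{Xa}-\widehat a\log|\widehat a|\,\bigr|
\le B\,|\widehat a|\qquad\mbox{for all } a\in\mathcal N.
\end{equation}

In particular, $\widehat a=0$ implies $\widehat{Xa}=0$. Therefore
$D\widehat a=\widehat{Xa}$ is a well defined derivation of the ring
$\{\widehat a;\ a\in\mathcal N\}$. It extends to the field of fractions
$K\subset\R^*$ of this ring, and it vanishes on $\R$. If
$f=\widehat a/\widehat b$ is not zero, then
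$Df/f=D\widehat a/\widehat a-D\widehat b/\widehat b$. So \eqref{e9}
implies
\begin{equation}\label{e10}
\Bigl|\,\tau\,\frac{Df}{f}-\log|f|\,\Bigr|\le2B
\qquad\mbox{for all } f\in K\setminus\{0\}.
\end{equation}
This is an inequality in $\R^*$. The elements $\tau$, $B$ and
$\log|f|$ need not belong to $K$.

\smallskip

Define
\[
\OO^*=\{z\in\R^*;\ |z|\le\exp_m(B)\mbox{ for some } m\in\mathbb N\},
\qquad \OO=\OO^*\cap K.
\]
The inequalities $2s\le e^s$ and $s^2\le e^s$ for $s\ge0$ show that
$\OO^*$ is a convex subring of $\R^*$. It contains $\R$ and $B$, and
it is closed under $\exp$. Consequently
\begin{equation}\label{e11}
z>0,\quad z\notin\OO^*\qquad\Longrightarrow\qquad
\log z>0,\quad \log z\notin\OO^*.
\end{equation}
The second condition in \eqref{e8} shows that $\widehat w\notin\OO$.

\smallskip

We claim that $K$, with the ring $\OO$ and the derivation $D$, is a
pre--$H$--field. Let $f\in K$ be positive and not in $\OO$. Then
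$\log f>2B$ by \eqref{e11}, and \eqref{e10} gives $\tau Df/f>0$. Hence
$Df>0$, which is (H1). Now let $f\in\OO$ and
$g\in\mm\setminus\{0\}$. From \eqref{e10} and the inequality
$|s\log|s||\le1+s^2$ we get
\[
|\tau Df|\le 1+f^2+2B|f|,
\]
so $\tau Df\in\OO^*$. On the other hand, \eqref{e11} with $z=1/|g|$
shows that $\log|g|\notin\OO^*$. Then $\tau Dg/g\notin\OO^*$ by
\eqref{e10}. It follows that the element
\[
\frac{Df}{Dg/g}=\frac{\tau Df}{\tau Dg/g}
\]
of $K$ lies in the maximal ideal of $\OO^*$, and hence in $\mm$. This
is (H2), and the claim is established.

\smallskip

By (H1) we have $D\widehat w>0$. Put $\sigma=1/D\widehat w$, and equip
$K$ with the new derivation $f'=\sigma Df$. It is still a
pre--$H$--field, and now $\widehat w\,'=1$. By (D1) it has an
$H$--closed extension $L$. The element $\widehat w$ remains outside
the valuation ring of $L$, so $L$ has small derivation. Moreover
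$\R\subset C_L$.

\smallskip

The graph of $X$ is a semialgebraic subset of $\R^N\times\R^N$. It is
described by a Boolean combination $G(y,z)$ of polynomial equations
and inequalities with real coefficients. Consider the assertion that
there exist $y=(y_1,\ldots,y_N)$, $z=(z_1,\ldots,z_N)$ and $\sigma$
such that
\begin{equation}\label{e12}
G(y,z),\qquad \sigma>0,\qquad y'=\sigma z,\qquad
1+y_1^2+\cdots+y_N^2\notin\OO.
\end{equation}
This is a first order formula whose only parameters are the real
coefficients of $G$. It holds in $L$, with $y_i=\widehat{x_i}$,
$z_i=\widehat{Xx_i}$ and the element $\sigma$ above. Indeed,
$G(p_A,X(p_A))$ is true for every $A$, so $G(y,z)$ is true in $\R^*$.
Having no quantifiers, it is then true in $K$ and in $L$. The other
three conditions hold by construction.

\smallskip

By Proposition \ref{p1}, system \eqref{e12} has a solution in
$\mathcal H$. Choose representatives of the germs. Polynomial
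equations and inequalities between germs hold pointwise for large
values of the variable, and a positive germ of $\mathcal H$ outside
$\OO$ tends to $+\infty$. So there is an $s_0$ such that for
$s\ge s_0$
\[
y(s)\in M,\qquad \sigma(s)>0,\qquad
\frac{dy}{ds}=\sigma(s)X(y(s)),
\]
and $w(y(s))\to\infty$ as $s\to\infty$.

\smallskip

Introduce the time $t=\int_{s_0}^s\sigma(\rho)\,d\rho$. It increases
from $0$ to some $T\le\infty$, and $x(t)=y(s(t))$ solves
$\dot x=X(x)$ on $[0,T)$. Since $w(x(t))\to\infty$ as $t\to T$, this
solution cannot be continued and is escaping. For each real polynomial
$P$ in $N$ variables the germ $P(y)$ belongs to $\mathcal H$, so the
sign of $P(x(t))$ is constant for $t$ close to $T$. A semialgebraic
set is determined by the signs of finitely many polynomials. Hence the
solution is non--oscillating, and statement $(a)$ follows.

\smallskip

\noindent{\it Statement $(b)$}. We have $\ind(-X)=(-1)^n\ind(X)$. So
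the assumption says that $\ind(-X)\ne(-1)^n\chi(M)$, and statement
$(a)$ applies to $-X$. \qed

\subsection{Proof of Theorem \ref{t1}}

A bounded positive semi--orbit has a nonempty $\omega$--limit set,
whereas an escaping solution has an empty one. Thus under either
hypothesis system \eqref{e1} has no escaping solution. We apply
statement $(a)$ of Theorem \ref{t2} with $M=\R^n$ and $\chi(M)=1$. It
shows that $\ind(X)=(-1)^n$ whenever the set of singularities is
compact.

\smallskip

\noindent{\it Statement $(a)$}. If there were no singularities, we
would have both $\ind(X)=0$ and $\ind(X)=(-1)^n$, which is impossible.

\smallskip

\noindent{\it Statement $(b)$}. A finite set of singularities is
compact, and in this case $\ind(X)$ is the sum of the indices. \qed

\subsection{Proof of Theorem \ref{t3}}

Along a non--oscillating solution the sign of each component of $X$ is
eventually constant. So each coordinate $x_i(t)$ is eventually
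monotone, and it has a limit in $[-\infty,\infty]$ as $t\to T$.

\smallskip

\noindent{\it Statement $(a)$}. The set $\Omega$ is a convex Nash
manifold of dimension $d$, so $\chi(\Omega)=1$. Let $x(t)$ be a
non--oscillating solution. By \eqref{e3} the limits of all its
coordinates are finite and positive. Thus $x(t)$ converges to a point
of $\Omega$, and it is not escaping. By Theorem \ref{t2} we have
$\ind(X)=(-1)^d$ whenever the set of singularities in $\Omega$ is
compact. In particular this set is not empty, and if it is finite the
indices add up to $(-1)^d$.

\smallskip

\noindent{\it Statement $(b)$}. We can assume that $X$ has no
singularity in $U$. Then its total index on $U$ is
$0\ne(-1)^n\chi(U)$, and Theorem \ref{t2} provides a non--oscillating
solution $x:[0,T)\to U$. This solution is bounded in $\R^n$ and $U$ is
positively invariant, so $T=\infty$. Its coordinates are eventually
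monotone, so $x(t)$ converges as $t\to\infty$ to a point of the
closure of $U$. The limit of a solution as $t\to\infty$ is a
singularity. \qed

\section{Appendix: a bounded system without large trapping regions}

Identify $\R^4$ with $\mathbb C^2$, and consider the real polynomial
system of degree five
\begin{equation}\label{e13}
\dot u=iu,\qquad \dot v=i(1+h^2)v+hu,\qquad\mbox{where } h=|u|^2-1.
\end{equation}
Its only singularity is the origin. The linear part there is
$\dot u=iu$, $\dot v=2iv-u$, so the index is $1$, in agreement with
Theorem \ref{t1}.

\smallskip

The function $h$ is a first integral, and $u(t)=u_0e^{it}$. On the
level $h=0$ we have $v(t)=v_0e^{it}$. On the other levels
\[
v(t)=\frac{iu_0}{h}\,e^{it}
+\Bigl(v_0-\frac{iu_0}{h}\Bigr)e^{i(1+h^2)t}.
\]
Hence every orbit of \eqref{e13} is bounded.

\smallskip

For $v_0=0$ and $h\ne0$, however, we get $|v(\pi/h^2)|=2|u_0|/|h|$,
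which tends to infinity as $|u_0|\to1$. So no bounded positively
invariant set contains the unit ball. In particular, system
\eqref{e13} is not dissipative, and there is no continuous function
tending to $+\infty$ at infinity which is nonincreasing along its
orbits outside a compact set.

\end{document}
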